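\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\Tr{{\rm Tr}\,}
\def\re{{\rm Re}\,}
\def\Md{\mathcal M}
\def\Dd{\mathcal D}
\def\Rd{\mathcal R}
\def\Ld{\mathcal L}
\def\Ud{\mathcal U}

\begin{document}

\title{A quantum Chentsov theorem for affine connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
{\small We find all affine connections on the manifolds of invertible density
matrices that come from a contrast functional which decreases under stochastic
maps and is smooth near the diagonal. The answer depends on the operator
monotone function $F$ of the metric. If $F$ is rational of degree $r$, the
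connections form an explicit affine space of dimension $r^2$. In particular,
Chentsov's one-parameter family is recovered exactly for the Bures and RLD
metrics. If $F$ is not rational, every smooth invariant skewness tensor
occurs, and invariant terms up to any finite order can be prescribed. All the
connections are realized by homogeneous, jointly convex functionals.}

\section{Introduction.}

Chentsov's theorem \cite{chentsov} has two parts. Invariance under Markov
embeddings selects the Fisher metric among the Riemannian metrics on
probability simplices, and it selects the $\alpha$-connections,
$\alpha\in\mathbb R$, among the affine connections. Both structures describe
the distinguishability of nearby distributions. By a construction of Eguchi
\cite{eguchi}, the second derivatives of a contrast functional on the diagonal
give a metric and its third derivatives give a dual pair of torsion-free
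connections. Without further conditions, every such triple is obtained
\cite{matumoto}. If the functional decreases under stochastic maps, only
Chentsov's structures remain, see also \cite{amari}.

For quantum states, the study of the first part was begun by Morozova and
Chentsov \cite{moche} and completed by Petz \cite{petz96}: the monotone metrics
are labelled by symmetric operator monotone functions $F$. Lesniewski and
Ruskai \cite{leru} showed that each of them is the Hessian of one of the
relative $g$-entropies of \cite{petz86}.

The second part has been studied for particular families. Grasselli and
Streater \cite{grastre,grasselli} determined the monotone metrics for which the
connections given by the $\pm\alpha$-embeddings are dual. The work closest to
ours is that of Jen\v cov\'a \cite{jencova}, who computed the connections of
all relative $g$-entropies and proved that, on positive definite matrices, the
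flat ones belong to the Wigner-Yanase-Dyson (WYD) metrics. As she points out,
the natural class consists of all monotone, homogeneous, jointly convex
contrast functionals, and the $g$-entropies are only a part of it. Further
examples have appeared since, such as the sandwiched R\'enyi divergences,
whose connections were found by Takahashi and Fujiwara \cite{tafu}, and the
maximal and measured $f$-divergences \cite{matsu13,matsu14}. To our knowledge,
the set of all connections that can occur has not been described.

In the present paper we describe this set, with no assumption on the form of
the functional. The definitions are in Section \ref{sec:metric}. In Section
\ref{sec:invariant}, we show that invariance under reversible maps forces the
skewness tensor to have the form
\begin{equation}\label{eq:intro}
\tilde D_\rho(X,X,X)=\sum_{i,j,k}t(p_i,p_j,p_k)\,x_{ij}x_{jk}x_{ki},
\end{equation}
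where $p_i$ are the eigenvalues of $\rho$ and $t$ is smooth, cyclically
invariant, homogeneous of degree $-2$, and satisfies
$t(z,y,x)=\overline{t(x,y,z)}$. For metrics, the corresponding step gives the
Morozova--Chentsov function, on which monotonicity imposes an analytic
condition. The question is what condition it imposes on $t$.

Section \ref{sec:rational} treats rational $F$. There are then enough
stochastic maps preserving the length of a tangent vector to force $t$ to be
rational. In Sections \ref{sec:calculus} and \ref{sec:nonrational}, we show that
for all other $F$ the loss of length under a stochastic map controls the change
of every higher order term. Many points in the support of a representing
measure were used in \cite{hmpb,jencova12} to deduce reversibility from
equality in monotonicity, and our Lemma \ref{lemma:interp} is a quantitative
form of that idea. The variational formulas of Sections \ref{sec:rational} and
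\ref{sec:analytic} are perturbations of those used by Pusz and Woronowicz
\cite{puwo} and Kosaki \cite{kosaki}.

Our contrast functionals are finite and monotone everywhere. Smoothness is
required in a neighbourhood of the diagonal, which is where Eguchi's
construction uses it. Section \ref{sec:analytic} shows how much of the result
we can obtain with functionals that are analytic everywhere.

The classification is stated in the last section and reads as follows. If $F$
is rational of degree $r$, with numerator $q$ in lowest terms, and
$\Lambda(x,y)=x^rq(y/x)$, then the functions that occur in (\ref{eq:intro}) are
exactly those of the form
$$
t(x,y,z)=\frac{N(x,y,z)}{\Lambda(x,y)\Lambda(y,z)\Lambda(z,x)},
$$
where $N$ is a polynomial of degree less than $2r$ in each variable. They
depend on $r^2$ real parameters. If $F$ is not rational, as for the
Bogoliubov-Kubo-Mori (BKM) metric, then every $t$ occurs.

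\section{Monotone metrics and contrast functionals.}\label{sec:metric}

We write $\Md_n$ for the positive definite $n\times n$ matrices and $\Dd_n$ for
those of unit trace. Tangent vectors are hermitian matrices, traceless in the
case of $\Dd_n$, and we identify them with constant vector fields. A stochastic
map is a completely positive trace preserving map between matrix algebras of
any sizes. The operator and Hilbert-Schmidt norms are $\|\cdot\|$ and
$\|\cdot\|_2$, and $\|v\|_\rho=\|v\rho^{1/2}\|_2$, also for rectangular $v$.
The eigenvalues of $\rho$ are denoted by $p_i$, and the entries of $X$ in an
eigenbasis of $\rho$ by $x_{ij}$.

The monotone metrics, normalized to extend the Fisher metric, are given by
\cite{petz96}
$$
\lambda_\rho(X,X)=\sum_{i,j}\frac{|x_{ij}|^2}{p_jF(p_i/p_j)},
$$
where $F$ is operator monotone, $F(x)=xF(x^{-1})$ and $F(1)=1$. Put
$\ell_a(x,y)=ax+(1-a)y$. By L\"owner's integral representation, see
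\cite{leru}, there is a unique probability measure $\mu$ on $[0,1]$, invariant
under $a\mapsto1-a$, such that $1/F(x)=\int\ell_a(x,1)^{-1}d\mu(a)$. Let
$W_a=W_a(\rho,X)$ be the solution of
\begin{equation}\label{eq:W}
a\rho W_a+(1-a)W_a\rho=X.
\end{equation}
Its entries are $x_{ij}/\ell_a(p_i,p_j)$. Hence $W_a^*=W_{1-a}$,
$\Tr XW_a=\Tr XW_{1-a}$ and
$$
\lambda_\rho(X,X)=\int\Tr XW_a\,d\mu(a).
$$
Completing the square gives
\begin{equation}\label{eq:var}
\Tr XW_a=\max_Z\{2\re\Tr XZ-a\|Z^*\|_\rho^2-(1-a)\|Z\|_\rho^2\},
\end{equation}
with the maximum at $Z=W_a$.

Throughout the paper, $S={\rm supp}\,\mu\setminus\{1\}$. By Stieltjes
inversion, $F$ is rational if and only if $S$ is finite. In that case $1/F$ is
bounded at infinity and has simple poles at the points $-a/(1-a)$, $a\in S$.
The degree of $F$ is then $r=|S|$, and we put
$$
\Lambda(x,y)=\prod_{a\in S}\ell_a(x,y).
$$
Up to a constant factor, $\Lambda(1,y)$ is the numerator of $F(y)$.

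\begin{defi}
A {\em monotone contrast functional} is a family of functions
$H:\Dd_n\times\Dd_n\to[0,\infty)$, $n\ge1$, such that
\begin{enumerate}
\item[(a)] $H(\rho,\sigma)=0$ if and only if $\rho=\sigma$,
\item[(b)] $H(T\rho,T\sigma)\le H(\rho,\sigma)$ for every stochastic map $T$
with $T\rho$, $T\sigma$ invertible,
\item[(c)] for each $n$, $H$ is smooth in a neighbourhood of the diagonal.
\end{enumerate}
It is {\em regular} if it is defined on $\Md_n\times\Md_n$, has the properties
(a)--(c) there, and is jointly convex, homogeneous of degree one and additive
on direct sums.
\end{defi}

The Hessian of $H$ on the diagonal is monotone. We say that $H$ {\em has the
metric} $\lambda$ if
\begin{equation}\label{eq:taylor}
H(\rho,\rho+X)=\tfrac12\lambda_\rho(X,X)+\tfrac16C_\rho(X,X,X)+O(\|X\|^4),
\end{equation}
and we call the symmetric trilinear form $C$ the {\em cubic term} of $H$. The
connection of $H$ is defined by \cite{eguchi}
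$$
\lambda_\rho(\nabla_XY,Z)=-\frac{\partial^3}{\partial s_1\partial s_2\partial s_3}
H(\rho+s_1X+s_2Y,\rho+s_3Z)\Big|_{s=0}.
$$
By (\ref{eq:taylor}), the right hand side equals
$X\lambda(Y,Z)+Y\lambda(X,Z)-C(X,Y,Z)$. Let $\bar\nabla$ be the Levi-Civita
connection. Then $\nabla=\bar\nabla+\frac12D$, where the skewness
$\tilde D(X,Y,Z)=\lambda(D(X,Y),Z)$ is symmetric, the dual connection is
$\bar\nabla-\frac12D$, and
\begin{equation}\label{eq:skew}
\tilde D=C^0-2C,\qquad
C^0_\rho(X,X,X)=3\frac d{ds}\lambda_{\rho+sX}(X,X)\Big|_{s=0}.
\end{equation}
The form $C^0$ is the cubic term of the monotone contrast functional
$\frac12\lambda_\sigma(\sigma-\rho,\sigma-\rho)$. Our task is therefore to find
all cubic terms.

\section{Invariant forms.}\label{sec:invariant}

A {\em symbol of order} $k\ge3$ is a smooth function
$t:(0,\infty)^k\to\mathbb C$ which is homogeneous of degree $1-k$, invariant
under cyclic permutations, and satisfies
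$t(x_k,\dots,x_1)=\overline{t(x_1,\dots,x_k)}$. Put
$$
\Phi_t(\rho,X)=\sum t(p_{i_1},\dots,p_{i_k})\,x_{i_1i_2}x_{i_2i_3}\cdots x_{i_ki_1}.
$$
This is real and independent of the eigenbasis. It is unitarily invariant,
homogeneous of degree one in $(\rho,X)$ and additive on direct sums. Locally
in $\rho$, it is a Fourier integral of the functions
$\Tr e^{is_1\rho}X\cdots e^{is_k\rho}X$ with a rapidly decreasing weight, so it
is smooth.

The {\em gradient} of a real function $\Phi(\rho,X)$ is the pair of hermitian
matrices $(A,B)$ such that $d\Phi=\Tr(A\,dX+B\,d\rho)$. For $\Phi_t$, the
divided difference formula for derivatives \cite{bhatia} gives
\begin{align}
A_{i_0i_{k-1}}&=k\sum t(p_{i_0},\dots,p_{i_{k-1}})\,
x_{i_0i_1}\cdots x_{i_{k-2}i_{k-1}},\label{eq:A}\\
B_{i_0i_k}&=k\sum\frac{t(p_{i_0},p_{i_1},\dots,p_{i_{k-1}})-
t(p_{i_k},p_{i_1},\dots,p_{i_{k-1}})}{p_{i_0}-p_{i_k}}\,
x_{i_0i_1}\cdots x_{i_{k-1}i_k}.\label{eq:B}
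\end{align}
The sums run over the inner indices, and the quotient means the derivative if
$p_{i_0}=p_{i_k}$. It follows that $AX+B\rho$ is given by (\ref{eq:B}) with
$t(x,\dots)$ replaced by $x\,t(x,\dots)$.

\begin{prop}\label{prop:cubic}
The cubic term of a monotone contrast functional has the form
$C_\rho(X,X,X)=\Phi_t(\rho,X)$, for a unique symbol $t$ of order three.
\end{prop}

\begin{proof}
Extend $C_\rho$ to a complex trilinear form on traceless matrices. Suppose that
a stochastic map can be reversed by another one on $\rho$ and on a subspace of
tangent vectors. Then it preserves $H$ in these directions, and so it preserves
$C$. This applies to unitary conjugations and to $X\mapsto X\otimes I/N$. It
also applies to splitting a diagonal entry into equal parts, if the tangent
vectors have no other entries in its row and column.

Let $\rho$ be diagonal and let $e_{ij}$ be the matrix units. By invariance
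under diagonal unitaries, only three kinds of triples contribute to $C_\rho$:
$$
(e_{ij},e_{jk},e_{ki}),\qquad(e_{ij},e_{ji},Z),\qquad(Z,Z',Z''),
$$
where $i,j,k$ are distinct and $Z,Z',Z''$ are traceless and diagonal.

For $n\ge4$, keep the corner $\{i,j,k\}$ and replace the complementary block by
its trace. This map is reversible on $\rho$ and on the corner. Hence
$$
2C_\rho(e_{ij},e_{jk},e_{ki})=t(p_i,p_j,p_k)
$$
for a smooth function $t$ on $\{x+y+z<1\}$, independent of $n$. It has the
symmetries of a symbol, because $C$ is symmetric and real on hermitian
matrices. Tensoring with $I/N$ gives $t(x/N,y/N,z/N)=N^2t(x,y,z)$. Thus $t$ is
homogeneous for rational factors, hence for all factors, and it extends to a
symbol. No other symbol can represent $C$.

Let $R$ be the difference of $C$ and the polarization of $\Phi_t$. It has the
three invariances listed above and, for $n\ge4$, vanishes on triples of the
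first kind. After tensoring with $I/3$, we may assume that $n\ge6$ and that each
eigenvalue of $\rho$ has multiplicity at least three.

Fix $i\ne j$ and write $R(e_{ij},e_{ji},Z)=\sum_lu_lz_{ll}$. This functional
vanishes if $z_{ii}=z_{jj}=0$. Indeed, when the $p_l$ with $l\ne i,j$ are
rational, we can split them into parts of one common size, and the average of
the image of $Z$ over the permutations of these parts is zero. The general case
follows by continuity. So all $u_l$ with $l\neq i,j$ are equal. Now choose
$l\ne i,j$ with $p_l=p_i$. The form $R_\rho$ is invariant under the unitaries
commuting with $\rho$, and therefore it is annihilated by the derivation
$[e_{il},\cdot\,]$. On the triple $(e_{ij},e_{ji},e_{li})$, this gives
$$
R(e_{ij},e_{ji},e_{ii}-e_{ll})=R(e_{ij},e_{jl},e_{li})=0.
$$
Hence $u_i=u_l$. The same argument applies to $u_j$, so $R$ vanishes on triples
of the second kind.

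For the third kind, splitting and continuity reduce the claim to $\rho=I/N$
with $N\ge4$. There, conjugation by the Fourier matrix turns a traceless
diagonal $Z$ into a matrix with zero diagonal. Only triples of the first kind
contribute to the latter, so $R(Z,Z,Z)=0$.
\end{proof}

\begin{prop}\label{prop:higher}
If $H$ is regular, then for each $k\ge3$ the term of degree $k$ in the Taylor
series of $X\mapsto H(\rho,\rho+X)$ equals $\Phi_t$, for a symbol $t$ of order
$k$.
\end{prop}

\begin{proof}
Let $C$ be the polarization of this term and put
$$
t(x_1,\dots,x_k)=(k-1)!\,C_{{\rm diag}(x_1,\dots,x_k)}(e_{12},e_{23},\dots,e_{k1}).
$$
This is a symbol. Let $R$ be the difference of $C$ and the polarization of
$\Phi_t$. By additivity, it is enough to show that $R$ vanishes at
$\rho\otimes I_k$ for diagonal $\rho$. For fixed indices, the form
$$
(Z_1,\dots,Z_k)\mapsto R(e_{i_1j_1}\otimes Z_1,\dots,e_{i_kj_k}\otimes Z_k)
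$$
is invariant under $Z_l\mapsto U_{i_l}Z_lU_{j_l}^*$, for arbitrary unitaries
$U_1,\dots,U_n$. By the first fundamental theorem of invariant theory
\cite{gowa}, it is a linear combination of the contractions
$\sum_s\prod_l(Z_l)_{s_ls_{\pi(l)}}$, where $\pi$ runs over the permutations
with $j_l=i_{\pi(l)}$ for all $l$. The coefficient of $\pi$ is the value at
$Z_l=e_{l\pi(l)}$. For this choice, the arguments of $R$ form disjoint cycles on
$k$ distinct basis vectors. If there are several cycles, the value is zero by
additivity. If there is only one, it is zero by the choice of $t$.
\end{proof}

\section{Rational metrics.}\label{sec:rational}

In this section, $F$ is rational of degree $r$. Let $\Rd_F$ be the real vector
space of symbols $t$ of order three for which
$$
N(x,y,z)=t(x,y,z)\Lambda(x,y)\Lambda(y,z)\Lambda(z,x)
$$
is a polynomial of degree at most $2r-1$ in each variable. If $0\notin S$, then
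$\Lambda$ is symmetric. If $0\in S$, then $\Lambda(x,y)=y\Lambda_0(x,y)$ with
$\Lambda_0$ symmetric. In both cases, the product of the three factors
$\Lambda$ is symmetric in $x,y,z$.

\begin{lemma}\label{lemma:equality}
Let $\Phi_t$ be the cubic term of a monotone contrast functional with the metric
$\lambda$. Let $\rho\in\Md_n$, $\Tr X=0$, let $(A,B)$ be the gradient of
$\Phi_t$ at $(\rho,X)$ and let $\xi$ be a unit vector.
\begin{enumerate}
\item[(i)] If $W_a\xi=0$ for all $a\in S$, then $\xi^*B\xi=0$.
\item[(ii)] If $\xi^*W_a=0$ for all $a\in S$, then $\re\xi^*(AX+B\rho)\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A stochastic map that preserves the length of a traceless tangent vector also
preserves the value of $\Phi_t$. To see this, apply monotonicity and
(\ref{eq:taylor}) to small multiples of the vector, of both signs. By
homogeneity, the base point need not have unit trace. To check that the length
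is preserved, it suffices to consider $\Tr XW_a$ for $a\in S$. If $a\in S$ and
$a\neq0$, then $1-a\in S$, so both $W_a\xi$ and $\xi^*W_a$ vanish under either
hypothesis.

(i) The stochastic map $Z\oplus s\mapsto Z+s\xi\xi^*$, preceded by the pinching
onto the two blocks, sends $(\rho\oplus\varepsilon,X\oplus0)$ to
$(\rho+\varepsilon\xi\xi^*,X)$. The same $W_a$ solves (\ref{eq:W}) at $\rho$ and
at $\rho+\varepsilon\xi\xi^*$, so the length is preserved. Thus
$\Phi_t(\rho+\varepsilon\xi\xi^*,X)=\Phi_t(\rho,X)$ for $\varepsilon>0$, and we
differentiate at zero.

(ii) Let $M=I-\varepsilon\xi\xi^*$, $0<\varepsilon<1$, and consider the
stochastic map
$$
Z\mapsto MZM\oplus(2\varepsilon-\varepsilon^2)\xi^*Z\xi.
$$
By (\ref{eq:W}), $\xi^*X\xi=0$. For $a\in S$, the solution of (\ref{eq:W}) at
$(M\rho M,MXM)$ is $MW_aM^{-1}$. This is immediate for $a=0$, and for $a\neq0$
it holds because $M$ commutes with $W_a$. Since $MW_a=W_a$, we get
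$$
\Tr(MXM)(MW_aM^{-1})=\Tr XM^2W_a=\Tr XW_a.
$$
Hence $\Phi_t(M\rho M,MXM)=\Phi_t(\rho,X)$, and we differentiate again.
\end{proof}

\begin{prop}\label{prop:necessary}
If $\Phi_t$ is the cubic term of a monotone contrast functional with the metric
$\lambda$, then $t\in\Rd_F$.
\end{prop}

\begin{proof}
Fix $y,z>0$. Corresponding to the two parts of Lemma \ref{lemma:equality}, put
$$
\begin{array}{llll}
{\rm(i)}&P(x)=\Lambda(y,x),&Q(x)=\Lambda(z,x),&\varphi(x)=t(x,y,z),\\
{\rm(ii)}&P(x)=\Lambda(x,y),&Q(x)=\Lambda(x,z),&\varphi(x)=x\,t(x,y,z).
\end{array}
$$
Take distinct positive numbers $x_0,\dots,x_r,x'_0,\dots,x'_r$ and let
$$
u_i=\frac{P(x_i)}{\prod_{l\ne i}(x_i-x_l)},\qquad
w_j=\frac{Q(x'_j)}{\prod_{l\ne j}(x'_j-x'_l)}.
$$
Let $\rho$ have orthonormal eigenvectors $e,f,g_i,g'_j$, with eigenvalues
$y,z,x_i,x'_j$. For $\zeta\in\mathbb C$, put
$$
X=X_1+X_1^*,\qquad X_1=\sum_iu_i\,g_ie^*+\zeta\,ef^*+\sum_jw_j\,f(g'_j)^*,
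$$
and let $\xi$ be the normalized sum of all $g_i$ and $g'_j$.

The only possibly non-zero components of $W_a\xi$ are multiples of
$\sum_iu_i/\ell_a(y,x_i)$ and $\sum_jw_j/\ell_a(z,x'_j)$. In case (i), and for
$a\in S$, these are divided differences of order $r$ of polynomials of degree
less than $r$, so they vanish. In case (ii), we get $\xi^*W_a=0$ in the same
way.

The only paths of length three in the graph of $X$ with both ends in the
support of $\xi$ are $g_i,e,f,g'_j$ and their reverses. Since $\zeta$ is
arbitrary, Lemma \ref{lemma:equality} and (\ref{eq:B}) give
$$
\sum_{i,j}u_iw_j\frac{\varphi(x_i)-\varphi(x'_j)}{x_i-x'_j}=0.
$$
Now $\sum_jw_j/(x-x'_j)=Q(x)/\prod_j(x-x'_j)$, and similarly for the $u_i$ and
$P$. The left hand side is therefore the divided difference of $\varphi PQ$ at
all the $2r+2$ nodes. As the nodes are arbitrary, $\varphi PQ$ is a polynomial
of degree at most $2r$.

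Up to factors independent of $x$, the two functions $\varphi PQ$ are $N$ and
$xN$ if $0\notin S$, and $xN$ and $N$ if $0\in S$. So $N$ is a polynomial in $x$
of degree at most $2r-1$. By cyclic invariance, the same holds in $y$ and $z$,
and Lagrange interpolation shows that $N$ is a polynomial in all three
variables.
\end{proof}

\begin{lemma}\label{lemma:basis}
The space $\Rd_F$ has dimension $r^2$. For $t\in\Rd_F$, there are complex
constants $K_{ab}$ and $K_{abc}$ such that
\begin{equation}\label{eq:K}
\Phi_t(\rho,X)=\sum_{a,b\in S}K_{ab}\Tr XW_aW_b
=\sum_{a,b,c\in S}K_{abc}\Tr\rho W_a^*W_bW_c.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $N$ is homogeneous of degree $3r-2$. There are
$\binom{3r}2-3\binom r2=3r^2$ monomials of this degree with all exponents less
than $2r$. Cyclic permutations act freely on them, since $3$ does not divide
$3r-2$. The cyclically invariant polynomials thus form a complex space of
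dimension $r^2$. The condition $N(z,y,x)=\overline{N(x,y,z)}$, for real
arguments, selects a real form of this space.

Consider the functions $1/(\ell_a(x,y)\ell_b(y,z))$, $a,b\in S$, together with
their cyclic permutations. There are $3r^2$ of them, and their numerators $N$
lie in the span of the above monomials. We claim that they are linearly
independent. Multiply a linear relation by $\ell_b(y,z)$ and restrict it to the
plane $\ell_b(y,z)=0$, on which $x,y$ are coordinates because $b\ne1$. We get a
relation between the functions $1/\ell_a(x,y)$ and $1/\ell_c(z,x)$, $a,c\in S$.
The forms $\ell_a(x,y)$ are pairwise non-proportional. None of them is
proportional on this plane to any $\ell_c(z,x)$, because the determinant of the
three forms is
$$
abc+(1-a)(1-b)(1-c)>0.
$$
So the coefficient of $1/(\ell_a(x,y)\ell_b(y,z))$ is zero, and the claim follows
by cyclic symmetry.

Consequently, $t$ is a linear combination of these functions, which gives the
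first expression in (\ref{eq:K}). If $0\in S$, the second one follows from
$X=\rho W_0^*$. If $0\notin S$, substitute (\ref{eq:W}) for $X$ and use
$W_a=W_{1-a}^*$ and $1-S=S$.
\end{proof}

\begin{prop}\label{prop:sufficient}
For each $t\in\Rd_F$, there is a regular monotone contrast functional with the
metric $\lambda$ and the cubic term $\Phi_t$.
\end{prop}

\begin{proof}
Write $\lambda_\rho(X,X)=\sum_{a\in S}m_a\Tr XW_a$, with $m_a>0$. For a tuple
$Z=(Z_a)_{a\in S}$ of square matrices of any common size $d$, put
$$
Q_c(Z)=\frac1{3m_c(1-c)}\sum_{a,b\in S}\overline{K_{abc}}\,Z_b^*Z_a.
$$
For an isometry $V:\mathbb C^n\to\mathbb C^d$, let
\begin{align*}
\Ld(Z,V)=\sum_{a\in S}m_a\Big\{&2\re\Tr XV^*Z_aV-a\|Z_a^*V\|_\rho^2\\
&-\frac{1-a}2\|Z_aV\|_\rho^2-\frac{1-a}2\|(Z_a-Q_a(Z))V\|_\rho^2\Big\},
\end{align*}
and define $H(\rho,\rho+X)=\frac12\sup\Ld(Z,V)$, where the supremum is over all
$d$, $Z$ and $V$.

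The first and third terms show that $H$ is finite, and $Z=0$ shows that
$H\ge0$. Since $\Ld$ is linear in $(\rho,X)$, $H$ is jointly convex and
homogeneous. Taking direct sums of pairs $(Z,V)$, and restricting $V$ to direct
summands, we see that $H$ is additive. Let $T$ be a stochastic map with a
Stinespring isometry $V_0$. The value of $\Ld(Z,V)$ at $(T\rho,TX)$ is the value
of $\Ld(Z\otimes I,(V\otimes I)V_0)$ at $(\rho,X)$, so $H$ is monotone.

Now let $\rho$ vary in a compact subset of $\Md_n$ and let $X$ be small. The
following estimates are uniform in $d$. We may assume that $\Ld(Z,V)\ge0$, and
then $\|Z_aV\|_2=O(\|X\|)$ for all $a\in S$. Put $Z^\circ_a=V^*Z_aV$ and
$e_a=(I-VV^*)Z_aV$. Then
$$
\|Z_a^*V\|_\rho\ge\|Z_a^{\circ*}\|_\rho,\qquad
V^*Z_b^*Z_aV=Z_b^{\circ*}Z^\circ_a+e_b^*e_a.
$$
In particular, $\|Z_aV\|^2_\rho=\|Z^\circ_a\|^2_\rho+\|e_a\|^2_\rho$. Multiplying
by $V^*$ inside the norm, we also get
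$$
\|(Z_a-Q_a(Z))V\|_\rho^2\ge\|Z^\circ_a-Q_a(Z^\circ)\|_\rho^2
-O(\|X\|)\sum_b\|e_b\|_\rho^2.
$$
Since $1\notin S$, it follows that $\Ld(Z,V)\le\Ld(Z^\circ,I)$ for small $X$.

We may thus restrict the supremum to $V=I$ and $Z=O(\|X\|)$. The function
$\Ld(Z,I)$ is a polynomial whose Hessian in $Z$ does not depend on $X$ and is
negative definite at $Z=0$. By the implicit function theorem, the maximizer is
analytic in $(\rho,X)$, and by (\ref{eq:var}) it is $Z_a=W_a+O(\|X\|^2)$. Hence
$H$ is analytic near the diagonal and
$$
2H(\rho,\rho+X)=\lambda_\rho(X,X)+\sum_{c\in S}m_c(1-c)\re\Tr\rho\,Q_c(W)^*W_c
+O(\|X\|^4).
$$
The sum equals $\frac13\Phi_t(\rho,X)$ by (\ref{eq:K}). Finally, this expansion
and convexity in $X$ show that $H>0$ off the diagonal.
\end{proof}

\section{Commutator calculus.}\label{sec:calculus}

For non-rational metrics, we will define the contrast functional as an upper
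envelope of tangent planes of its Taylor polynomial. This requires a comparison
of a function at one point with its tangent plane at another point, possibly in
a different dimension.

Let $\Phi(\rho,X)$ be smooth and homogeneous of degree one. Take two points
$(\rho,X)$ and $(\rho',X')$, of sizes $n$ and $n'$. All objects belonging to the
second point will carry a prime. For a linear map
$v:\mathbb C^n\to\mathbb C^{n'}$, put
$$
\Delta_\Phi(v)=\Tr v^*v(AX+B\rho)-\Tr vXv^*A'-\Tr v\rho v^*B'.
$$
By Euler's identity, $\Tr(AX+B\rho)=\Phi(\rho,X)$.

\begin{lemma}\label{lemma:E}
For $\Phi(\rho,X)=\lambda_\rho(X,X)$, we have $\Delta_\Phi(v)=E^2$, where
$$
E=\Big(2\int(1-a)\|vW_a-W'_av\|_\rho^2\,d\mu(a)\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Fix $a$ and write $W=W_a$. By (\ref{eq:var}), the gradient of $\Tr XW$ is
$A=W+W^*$, $B=-aWW^*-(1-a)W^*W$. Equation (\ref{eq:W}) and its adjoint give
\begin{align*}
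AX+B\rho&=aW^*\rho W+(1-a)W\rho W^*,\\
\Tr vXv^*A'&=2\re\Tr v^*W'v\,(aW^*\rho+(1-a)\rho W^*).
\end{align*}
The corresponding $\Delta(v)$ is therefore
$$
a\|vW^*-W'^*v\|_\rho^2+(1-a)\|vW-W'v\|_\rho^2.
$$
Now integrate, using $W_a^*=W_{1-a}$ and the symmetry of $\mu$.
\end{proof}

Thus $\Delta_\lambda$ is quadratic in commutators with $v$. We show that the
same is true for each $\Phi_t$. Let $Y=\rho^{-1/2}X\rho^{-1/2}$. The numbers
$\log(p_i/p_j)$ will be called the {\em frequencies} of $\rho$. For
$\omega\in\mathbb R$, let $Y_\omega$ be the part of $Y$ consisting of the entries
with $p_i/p_j=e^\omega$. For a function $\psi$ on $\mathbb R^k$ and $2\le q\le k$,
define the finite sum
\begin{multline*}
G_q[\psi]=\sum_{\omega}\psi(\omega)\,
\Tr(v^*Y'_{\omega_1}-Y_{\omega_1}v^*)\,Y'_{\omega_2}\cdots Y'_{\omega_{q-1}}\\
\times(vY_{\omega_q}-Y'_{\omega_q}v)\,Y_{\omega_{q+1}}\cdots Y_{\omega_k}\,\rho.
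\end{multline*}

\begin{prop}\label{prop:double}
Let $t$ be a symbol of order $k$. There are smooth functions
$\psi_2,\dots,\psi_k$ on $\mathbb R^k$, depending only on $t$, such that
$$
\Delta_{\Phi_t}(v)=\sum_{q=2}^kG_q[\psi_q].
$$
\end{prop}

\begin{proof}
Let $U_\omega=e^{\omega/2}Y_\omega$, so that $X=\sum_\omega U_\omega\rho$ and
$\rho U_\omega=e^\omega U_\omega\rho$. Replacing $Y_\omega$ by $U_\omega$ in $G_q$,
and likewise for $Y'_\omega$, only multiplies $\psi$ by a smooth function. We
make this replacement in the proof.

For $\omega\in\mathbb R^k$, choose $x_0,\dots,x_k>0$ with
$x_{j-1}/x_j=e^{\omega_j}$. Write
$\tau(x)=k\,t(x,x_1,\dots,x_{k-1})\,x_1\cdots x_{k-1}$ and put
$$
\psi_A(\omega)=\tau(x_0),\qquad
\psi_B(\omega)=x_k\,\frac{\tau(x_0)-\tau(x_k)}{x_0-x_k}.
$$
By homogeneity, these are well defined smooth functions of $\omega$, and $\psi_A$
does not depend on $\omega_k$. Formulas (\ref{eq:A}) and (\ref{eq:B}) become
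$$
A=\sum_{\omega_1,\dots,\omega_{k-1}}\psi_A\,U_{\omega_1}\cdots U_{\omega_{k-1}},
\qquad
B=\sum_{\omega_1,\dots,\omega_k}\psi_B\,U_{\omega_1}\cdots U_{\omega_k},
$$
and the same hold with primes. Let
$$
[\psi]_q=\sum_\omega\psi(\omega)\Tr v^*U'_{\omega_1}\cdots U'_{\omega_q}\,v\,
U_{\omega_{q+1}}\cdots U_{\omega_k}\rho,\qquad
I_q[\psi]=[\psi]_{q-1}-[\psi]_q.
$$
Then
\begin{equation}\label{eq:telescope}
\Delta_{\Phi_t}(v)=[\psi_A+\psi_B]_0-[\psi_A]_{k-1}-[\psi_B]_k
=\sum_{q=1}^{k-1}I_q[\psi_A+\psi_B]+I_k[\psi_B].
\end{equation}

In the part of $G_q[\psi]$ that begins with $U_{\omega_1}v^*$, move
$U_{\omega_1}$ to the end of the trace and commute it with $\rho$. This gives
$$
G_q[\psi]=I_q[\psi]-I_{q-1}[\Theta\psi],\qquad
(\Theta\psi)(\omega)=e^{\omega_k}\psi(\omega_k,\omega_1,\dots,\omega_{k-1}).
$$
Using this repeatedly in (\ref{eq:telescope}), we obtain a sum of the required
form plus the remainder $I_1[\chi]$, where
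$$
\chi=\sum_{j=0}^{k-2}\Theta^j(\psi_A+\psi_B)+\Theta^{k-1}\psi_B.
$$

It remains to see that $\chi=0$. The operator $\Theta^k$ is multiplication by
$e^{\omega_1+\dots+\omega_k}=x_0/x_k$, so
$(1-\Theta^k)\psi_B=\tau(x_k)-\tau(x_0)$. By cyclic invariance of $t$,
$$
(\Theta^{k-1}\psi_A)(\omega)=\frac{x_1}{x_k}\,k\,t(x_1,\dots,x_k)\,x_2\cdots x_k
=\tau(x_k).
$$
Therefore
$$
(1-\Theta)\chi=(1-\Theta^{k-1})\psi_A+(1-\Theta^k)\psi_B=0.
$$
It follows that $\chi=\Theta^k\chi=e^{\omega_1+\dots+\omega_k}\chi$. So $\chi$
vanishes off a hyperplane, and everywhere by continuity.
\end{proof}

We will also need an elementary inequality.

\begin{lemma}\label{lemma:sylvester}
Let $P$ and $Q$ be hermitian matrices and let $v$, $w$ be matrices of compatible
sizes. Then
$$
\|Pvw\|_2\le2\|Q\|\,\|vw\|_2+2\|Pv-vQ\|_2\,\|w\|.
$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $|P|$ for the interval
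$(2\|Q\|,\infty)$. Then $\|(I-\Pi)Pvw\|_2\le2\|Q\|\,\|vw\|_2$. Moreover,
$$
\|\Pi Pv\|_2\le\|Pv-vQ\|_2+\|Q\|\,\|\Pi v\|_2\le\|Pv-vQ\|_2+\tfrac12\|\Pi Pv\|_2,
$$
which bounds $\|\Pi Pvw\|_2$ by the second term of the claim.
\end{proof}

\section{Non-rational metrics.}\label{sec:nonrational}

In this section, the support of $\mu$ is infinite. The {\em level} of
$\rho\in\Md_n$ is the least integer $m\ge n$ such that all frequencies of $\rho$
lie in $[-m,m]$. There are then at most $m^2$ frequencies. We write $c_m$ for
constants that depend only on $m$, $\mu$ and the symbols under consideration.
They are non-decreasing in $m$ and may change from line to line.

For a smooth function $h$ on $\mathbb R$, let $|h|_m$ be its norm in
$C^{2m^2}[-m,m]$ and put
$$
Y(h)=\sum_\omega h(\omega)Y_\omega,\qquad\delta(h)=vY(h)-Y'(h)v.
$$
We have $Y(h)^*=Y(h^\sharp)$, where $h^\sharp(\omega)=\overline{h(-\omega)}$. If
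$\rho$ has level at most $m$, then
\begin{equation}\label{eq:Yh}
\|Y(h)\|\le c_m|h|_m\|Y\|.
\end{equation}

\begin{lemma}\label{lemma:interp}
Let $(\rho,X)$, $(\rho',X')$ and $v$ be arbitrary, and let $\Omega\subset[-m,m]$
have at most $2m^2$ points. For each smooth $h$, there is a smooth $h^\circ$,
equal to $h$ on $\Omega$, such that
$$
\|\delta(h^\circ)\|_\rho\le c_m|h|_mE
$$
and $|h^\circ|_M\le c_M|h|_m$ for all $M\ge m$.
\end{lemma}

\begin{proof}
We have $W_a=Y(f_a)$, where $f_a(\omega)=e^{\omega/2}/\ell_a(e^\omega,1)$. Fix
$2m^2$ disjoint compact subintervals of $(0,1)$ of positive $\mu$-measure. By
the definition of $E$, the $j$-th interval contains a point $a_j$ with
$\|\delta(f_{a_j})\|_\rho\le c_mE$.

Let $q(x)=\prod_j\ell_{a_j}(x,1)$, and let $\pi$ be the polynomial of degree less
than $|\Omega|$ that interpolates $x^{-1/2}q(x)h(\log x)$ at the points
$e^\omega$, $\omega\in\Omega$. Divided differences are bounded by derivatives.
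Newton's formula therefore bounds the coefficients of $\pi$ by $c_m|h|_m$,
however close the nodes are. The roots of $q$ lie in fixed disjoint compact
intervals, so partial fractions give
$$
h^\circ(\omega):=e^{\omega/2}\frac{\pi(e^\omega)}{q(e^\omega)}
=\sum_j\gamma_jf_{a_j}(\omega),\qquad|\gamma_j|\le c_m|h|_m.
$$
Both estimates follow.
\end{proof}

In the next estimate, it is essential that each constant depends on the level
of only one of the two points.

\begin{prop}\label{prop:estimate}
Let $t$ be a symbol of order $k\ge3$. If $\rho$ and $\rho'$ have levels $i$ and
$j$, and $\|Y\|,\|Y'\|\le1$, then for all $v$
$$
|\Delta_{\Phi_t}(v)|\le(c_i\|Y\|+c_j\|Y'\|)\,E^2.
$$
\end{prop}

\begin{proof}
By homogeneity, assume that $\Tr\rho=1$. Let $m=\min(i,j)$ and $M=\max(i,j)$. We
call the point of level $m$ the lower point and the other one the upper point;
if $i=j$, the choice is arbitrary. Let $\varepsilon_-$ and $\varepsilon_+$ be the
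norms of their respective matrices $Y$ or $Y'$.

Apply Lemma \ref{lemma:interp} to the set of all frequencies of both points.
Then $\delta(h)=\delta(h^\circ)$, and since $\|\rho^{-1}\|\le c_M$,
\begin{equation}\label{eq:crude}
\|\delta(h)\|_2\le c_M|h|_ME.
\end{equation}

We first prove that for a product $\psi=h_1\otimes\dots\otimes h_k$,
\begin{equation}\label{eq:product}
|G_q[\psi]|\le\Big(c_m\varepsilon_-\prod_l|h_l|_m+
c_M\varepsilon_+\prod_l|h_l|_M\Big)E^2.
\end{equation}
With $g=h_1^\sharp$ and $h=h_q$, we have
$$
G_q[\psi]=-\Tr\delta(g)^*\,Y'(h_2)\cdots Y'(h_{q-1})\,\delta(h)\,
Y(h_{q+1})\cdots Y(h_k)\,\rho.
$$
If one of the $k-2\ge1$ factors $Y(h_l)$, $Y'(h_l)$ belongs to the upper point,
then (\ref{eq:product}) follows from (\ref{eq:Yh}) and (\ref{eq:crude}).

Suppose that all these factors belong to the lower point. Apply Lemma
\ref{lemma:interp} to the frequencies of that point, and write $g=g^\circ+g^1$,
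$h=h^\circ+h^1$. By the Schwarz inequality, the term with $g^\circ$ and $h^\circ$
is at most $c_m\varepsilon_-\prod_l|h_l|_m\,E^2$. If the lower point is
$(\rho,X)$, we use here that conjugation by $\rho^{1/2}$ changes norms by a
factor of at most $c_m$. It remains to bound the terms containing $g^1$ or $h^1$
by the second summand of (\ref{eq:product}). There are two cases.

Let $(\rho',X')$ be the lower point, so that $q=k$. Then $Y'(h^1)=0$ and
$\delta(h^1)=vY(h^1)$. For $f=f^\sharp$, use Lemma \ref{lemma:sylvester} with
$P=Y'(f)$, $Q=Y(f)$ and $w=Y(h^1)$. Together with (\ref{eq:Yh}) and
(\ref{eq:crude}), it gives
$$
\|Y'(f)\delta(h^1)\|_2\le c_M|f|_M|h|_M\,\varepsilon_+E.
$$
By linearity, this holds for all smooth $f$, and it also holds for $g^1$. Now
$\delta(h^1)$ is preceded by $Y'(h_{k-1})$, and $\delta(g^1)^*$ is followed by
$Y'(h_2)$. We bound one such pair by the last inequality, and the remaining
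factors by (\ref{eq:Yh}) and (\ref{eq:crude}).

Let $(\rho,X)$ be the lower point, so that $q=2$. Then
$\delta(h^1)=-Y'(h^1)v$. Lemma \ref{lemma:sylvester} with $P=Y(f)$, $Q=Y'(f)$,
$w=Y'(h^1)^*$ and $v^*$ in place of $v$ gives
$$
\|\delta(h^1)Y(f)\|_2\le c_M|f|_M|h|_M\,\varepsilon_+E,
$$
and similarly for $g^1$. The factor $\delta(h^1)$ is followed by $Y(h_3)$. Since
$Y(h_k)\rho=\rho Y(e^{-\omega}h_k)$, the factor $\delta(g^1)^*$ is preceded under
the trace by $Y(e^{-\omega}h_k)$. We conclude as before, and (\ref{eq:product})
is proved.

Now let $\psi=\psi_q$ be as in Proposition \ref{prop:double}. Fix smooth
compactly supported functions $\theta_m$, equal to $1$ on $[-m,m]$. Only the
values of $\psi$ on $[-M,M]^k$ enter $G_q[\psi]$, and there
$$
\psi=\theta_m^{\otimes k}\psi+\sum_{l=1}^k
\big(\theta_m^{\otimes(l-1)}\otimes(1-\theta_m)\otimes1^{\otimes(k-l)}\big)\,
\theta_M^{\otimes k}\psi.
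$$
Expand $\theta_m^{\otimes k}\psi$ and $\theta_M^{\otimes k}\psi$ into Fourier
integrals and apply (\ref{eq:product}) to the integrands. The weights decrease
rapidly, while the norms of the exponentials grow polynomially. The first term
contributes at most $(c_m\varepsilon_-+c_M\varepsilon_+)E^2$. In each of the
others, one factor $h_l$ has $|h_l|_m=0$, so they contribute at most
$c_M\varepsilon_+E^2$. Summing over $q$ finishes the proof.
\end{proof}

\begin{theorem}\label{theorem:jets}
Let $\lambda$ be a monotone metric with non-rational $F$, and let
$t_3,\dots,t_k$ be any symbols of orders $3,\dots,k$. There is a regular monotone
contrast functional $H$ such that, for each $n$,
$$
H(\rho,\rho+X)=\tfrac12\lambda_\rho(X,X)+\Phi_{t_3}(\rho,X)+\dots+\Phi_{t_k}(\rho,X)
$$
in a neighbourhood of the diagonal of $\Md_n\times\Md_n$.
\end{theorem}

\begin{proof}
Denote the right hand side by $P(\rho,X)$. For a decreasing sequence
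$\eta_m\in(0,1)$, let $\Ud$ be the set of points $(\rho,X)$, of all sizes, such
that $\|Y\|<\eta_m$, where $m$ is the level of $\rho$. The level is locally
bounded, so $\Ud$ contains a neighbourhood of $\{X=0\}$ in each dimension.

By Lemma \ref{lemma:E} and Proposition \ref{prop:estimate}, for two points of
$\Ud$ of levels $i$ and $j$ we have
$\Delta_P(v)\ge(\frac12-c_i\eta_i-c_j\eta_j)E^2$. We can thus choose $\eta_m$ so
that
\begin{equation}\label{eq:positive}
\Delta_P(v)\ge0\quad\mbox{for any two points of $\Ud$ and all $v$}.
\end{equation}
At level $m$, the gradient of $P$ has norm at most $c_m\|Y\|$. So we may also
assume that $\|A\|,\|B\|\le1$ on $\Ud$. Define
$$
H(\rho,\rho+X)=\sup\sum_l\Tr(v_lXv_l^*A_l+v_l\rho v_l^*B_l),
$$
where the supremum is over all finite families such that $\sum_lv_l^*v_l=I$ and
each $(A_l,B_l)$ is the gradient of $P$ at a point of $\Ud$.

The gradient vanishes at $X=0$, so $0\le H\le\Tr|X|+\Tr\rho$. As a supremum of
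linear functions, $H$ is jointly convex and homogeneous. If $T$ has Kraus
operators $w_s$, then a family $(v_l)$ for $(T\rho,TX)$ gives the family
$(v_lw_s)$ for $(\rho,X)$, with the same value. Hence $H$ is monotone. A family
for a direct sum restricts to families for the summands, and families for the
summands can be joined. Hence $H$ is additive.

Let $(\rho,X)\in\Ud$. By Euler's identity and (\ref{eq:positive}),
$$
P(\rho,X)-\sum_l\Tr(v_lXv_l^*A_l+v_l\rho v_l^*B_l)=\sum_l\Delta_P(v_l)\ge0,
$$
where the second point in $\Delta_P(v_l)$ is the one defining $(A_l,B_l)$.
Equality holds for the single operator $v=I$ and the gradient at $(\rho,X)$
itself. So $H=P$ on $\Ud$. In particular, $H$ is smooth near the diagonal and
positive for small $X\ne0$. By convexity, it is positive for all $X\ne0$.
\end{proof}

\begin{remark}
By Proposition \ref{prop:higher}, no other terms can occur. Theorem
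\ref{theorem:jets} thus describes all Taylor polynomials of regular functionals
with the metric $\lambda$.
\end{remark}

\section{Analytic functionals.}\label{sec:analytic}

The functionals constructed so far are continuous everywhere, being finite and
convex, but their smoothness has been proved only near the diagonal. We now give
a large class of cubic terms that are realized by analytic functionals. Here
$\lambda$ is any monotone metric.

Let $\varphi_1,\dots,\varphi_N$ be bounded Borel functions on $[0,1]$ that vanish
near $1$, and let $(K_{jl})$ be a hermitian matrix. For a square integrable
family $Z=(Z_a)$ of matrices with $n$ columns, put
$$
Z(\varphi)=\int\varphi(a)Z_a\,d\mu(a),\qquad
\Psi_X(Z)=\sum_{j,l}K_{jl}\Tr XZ(\varphi_j)^*Z(\varphi_l).
$$

\begin{prop}\label{prop:analytic}
The form $\Psi_X(W)$ is the cubic term of a regular monotone contrast functional
with the metric $\lambda$, which is real analytic on all of $\Md_n\times\Md_n$
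for each $n$.
\end{prop}

\begin{proof}
We have $|\Tr Xv^*w|\le\|Y\|\,\|v\|_\rho\|w\|_\rho$. So there is an $\eta>0$,
independent of $n$, such that on the convex cone
$\mathcal C=\{(\rho,X):-\eta\rho<X<\eta\rho\}$,
\begin{equation}\label{eq:dominate}
|\Psi_X(Z)|\le\frac12\int(1-a)\|Z_a\|_\rho^2\,d\mu(a).
\end{equation}
On $\mathcal C$, let $P(\rho,X)$ be the maximum, over families of $n\times n$
matrices, of
$$
\int\{2\re\Tr XZ_a-a\|Z_a^*\|_\rho^2-(1-a)\|Z_a\|_\rho^2\}\,d\mu(a)+\Psi_X(Z).
$$
By (\ref{eq:dominate}), the quadratic part is given by a negative, boundedly
invertible operator on $L^2(\mu)$, which depends linearly on $(\rho,X)$. Hence
$P$ is non-negative, analytic, convex and homogeneous, and
$P=\lambda_\rho(X,X)+\Psi_X(W)+O(\|X\|^4)$. The maximizer is unique, so it is block
diagonal on direct sums, and $P$ is additive.

A stochastic map $T$ with $T\rho$ invertible maps $(\rho,X)\in\mathcal C$ into
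$\mathcal C$. Let $V$ be its Stinespring isometry and let $Z$ be a family for
$(T\rho,TX)$. Passing to the family $V^*(Z_a\otimes I)V$ for $(\rho,X)$ increases
the value by at least
$$
\int(1-a)\|e_a\|_\rho^2\,d\mu(a)-\Psi_X(e)\ge0,\qquad
e_a=(I-VV^*)(Z_a\otimes I)V.
$$
Thus $P$ is monotone. The function
$$
Q(\rho,X)=P(\rho,X)+\tfrac12\lambda_{\rho+X/\eta}(X,X)+\tfrac12\lambda_{\rho-X/\eta}(X,X)
$$
has the same properties, except that its quadratic term is $2\lambda$. It tends
to infinity as $X$ approaches the boundary of $\{-\eta\rho<X<\eta\rho\}$. Indeed,
(\ref{eq:var}) gives $\lambda_\sigma(X,X)\ge(\xi^*X\xi)^2/\xi^*\sigma\xi$ for unit
vectors $\xi$, and $\xi^*X\xi\ne0$ if $\xi$ is in the kernel of
$\rho\pm X/\eta$.

Now take the Moreau envelope
$$
H(\rho,\rho+X)=\min_{X_1}\{\tfrac12Q(\rho,X_1)+\lambda_\rho(X-X_1,X-X_1)\}.
$$
The minimum is attained at a unique interior point with positive definite
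Hessian, so $H$ is analytic everywhere. It inherits convexity, homogeneity,
monotonicity and additivity, and it is positive for $X\ne0$. The minimizer is
$X_1=X/2+O(\|X\|^2)$, so that
$$
H(\rho,\rho+X)=\tfrac12\lambda_\rho(X,X)+\tfrac1{16}\Psi_X(W)+O(\|X\|^4).
$$
It remains to rescale $K$.
\end{proof}

\begin{coro}\label{coro:analytic}
Consider the symbols of the cubic terms of regular, everywhere analytic monotone
contrast functionals with the metric $\lambda$.
\begin{enumerate}
\item[(i)] If $F$ is rational and $F(0)>0$, or if $F(x)=2x/(1+x)$, they fill
$\Rd_F$.
\item[(ii)] If $F$ is not rational, they are dense among all symbols of order
three, for locally uniform convergence of all derivatives.
\end{enumerate}
\end{coro}

\begin{proof}
(i) If $F(0)>0$, then $1-S=S$, and the real part of the first sum in
(\ref{eq:K}) has the form $\Psi_X(W)$. If $F(x)=2x/(1+x)$, then $S=\{0\}$ and
$\Tr XW_0W_0=\Tr XW_0^*W_0$.

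(ii) Let $\kappa_\varphi(s)=\int\varphi(a)\ell_a(1,s)^{-1}d\mu(a)$. These functions
are dense in $C^\infty(0,\infty)$. Indeed, suppose that a compactly supported
distribution $u$ annihilates them. The function
$a\mapsto u(1/\ell_a(1,\cdot))$ is analytic near $[0,1]$ and vanishes on the
infinite set $S$, so it is zero. Its expansion at $a=1$ shows that $u$
annihilates all polynomials, whence $u=0$.

The symbol of $\Psi_X(W)$ is the cyclic average of $y^{-2}\tau(x/y,z/y)$, where
$$
\tau(s,s')=\sum_{j,l}K_{jl}\overline{\kappa_{\varphi_j}(s)}\kappa_{\varphi_l}(s').
$$
Such kernels are dense among smooth hermitian kernels, and every symbol $t$ is
obtained in this way from the hermitian kernel $t(s,1,s')$.
\end{proof}

\begin{remark}
Outside case (i), we do not know whether every cubic term is realized by a
functional that is smooth everywhere.
\end{remark}

\section{Monotone connections.}

A family of connections on the manifolds $\Dd_n$ will be called a {\em monotone
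connection for} $\lambda$ if it is the connection of a monotone contrast
functional with the metric $\lambda$. The preceding sections combine to give the
classification.

\begin{theorem}\label{theorem:main}
Let $\lambda$ be a monotone metric with the operator monotone function $F$. The
monotone connections for $\lambda$ are exactly the connections
$\nabla=\bar\nabla+\frac12D$ with the symmetric skewness tensor
$$
\tilde D_\rho(X,X,X)=\sum_{i,j,k}t(p_i,p_j,p_k)\,x_{ij}x_{jk}x_{ki},
$$
where $t$ is as follows.
\begin{enumerate}
\item[(i)] If $F$ is rational of degree $r$, then $t$ is any element of $\Rd_F$.
The monotone connections form an affine space of dimension $r^2$.
\item[(ii)] If $F$ is not rational, then $t$ is any symbol of order three.
\end{enumerate}
The symbol $t$ is determined by $\nabla$, and the dual connection has the symbol
$-t$. Every monotone connection is the connection of a regular functional.
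\end{theorem}

\begin{proof}
By Proposition \ref{prop:cubic}, each cubic term has a unique symbol. In case
(i), the set of these symbols is $\Rd_F$, by Propositions \ref{prop:necessary} and
\ref{prop:sufficient}, and its dimension is given by Lemma \ref{lemma:basis}. In
case (ii), it is the space of all symbols, by Theorem \ref{theorem:jets}. In both
cases, the cubic terms form a vector space, all of whose elements come from
regular functionals. This space contains $C^0$, so the map $C\mapsto C^0-2C$ in
(\ref{eq:skew}) is a bijection of it onto itself.
\end{proof}

On diagonal matrices, $\tilde D(X,X,X)=t(1,1,1)\sum_ix_{ii}^3/p_i^2$. A monotone
connection therefore restricts to the classical $\alpha$-connection with
$\alpha=-t(1,1,1)$.

\begin{example}
Let $\mu$ have mass $\frac12$ at $a$ and at $1-a$, where $0<a<\frac12$. For this
metric, the relative $g$-entropies give a line segment of connections
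\cite{jencova}. Here $r=2$, and the monotone connections form a space of
dimension four. The numerators $N$ are the real linear combinations of
$$
x^2y^2+y^2z^2+z^2x^2,\qquad xyz(x+y+z),\qquad x^3(y+z)+y^3(z+x)+z^3(x+y)
$$
and $i(x-y)(y-z)(z-x)(x+y+z)$. Transposition of matrices replaces $t$ by
$\bar t$. The last numerator therefore gives monotone connections that are not
invariant under transposition, although transposition is an isometry of every
monotone metric.
\end{example}

\begin{example}
For the WYD metrics with parameter in $(-3,3)$, which include the BKM and
Wigner-Yanase metrics, $F$ is not rational. Each classical $\alpha$-connection,
$\alpha\in\mathbb R$, then has an infinite dimensional family of monotone
extensions. By comparison, the $g$-entropies give only $\alpha\in[-3,3]$
\cite{jencova}.
\end{example}

\begin{coro}
A monotone connection for $\lambda$ is determined by its classical parameter
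$\alpha$ if and only if $\lambda$ is the Bures metric or the RLD metric. The
skewness is then
$$
\tilde D(X,X,X)=-\alpha\Tr\rho W_{1/2}^3\qquad\mbox{or}\qquad
\tilde D(X,X,X)=-\alpha\Tr X\rho^{-1}X\rho^{-1}X,
$$
respectively, and every $\alpha\in\mathbb R$ occurs.
\end{coro}

\begin{proof}
By Theorem \ref{theorem:main}, the linear map $t\mapsto t(1,1,1)$ can be injective
only if $F$ is rational of degree one. Since $\mu$ is symmetric, this means that
$S=\{\frac12\}$ or $S=\{0\}$, that is, $F(x)=(1+x)/2$ or $F(x)=2x/(1+x)$. In both
cases, $N$ is a real multiple of $x+y+z$, which gives the two formulas.
\end{proof}

\begin{remark}
For these two metrics, uniqueness can also be deduced from the attainability of
the Bures metric by a measurement \cite{brca} and of the RLD metric by a
preparation from classical data \cite{matsu10}. The Corollary shows that it
fails for every other monotone metric.
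\end{remark}

\end{document}
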